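\documentclass{amsart}
\usepackage{amssymb}

\title[Covariant dimension and representation dimension]{Covariant Dimension and Representation Dimension of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\lie}{{\mathfrak g}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\End}{\op{End}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\rk}{\op{rank}}
\newcommand{\tr}{\op{tr}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\cdim}{\op{covdim}}
\newcommand{\edim}{\op{edim}}
\newcommand{\rdim}{\op{rdim}}
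\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
The covariant dimension of a finite group $G$ is at most the least dimension $\rdim G$ of a faithful $G$-module, and for $p$-groups the two agree by a theorem of Karpenko and Merkurjev. We determine how far apart they can be when several primes are allowed. There are supersolvable groups of exponent $6$ with covariant dimension less than $6n^2$ and no faithful module of dimension $\leq 2^n$. This is close to the extreme case: if $\pi$ is a finite set of at least two primes, then the largest value of $\rdim G$ among the $\pi$-groups of covariant dimension at most $d$ is $\exp(d^{1/2+o(1)})$. The same holds for essential dimension.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Groups are finite, modules have finite dimension, and $\log$ means $\log_2$. A {\it covariant\/} of a group $G$ is a $G$-equivariant polynomial map $\phi\colon V\to W$ between $G$-modules, and it is {\it faithful\/} if no element $g\neq 1$ fixes $\phi(V)$ pointwise. Following \name{Kraft} and \name{Schwarz} \cite{KS07}, we write $\cdim G$ for the least value of $\dim\overline{\phi(V)}$ among faithful covariants. Admitting rational maps gives the {\it essential dimension\/} $\edim G$ of \name{Buhler} and \name{Reichstein} \cite{BR97}. Admitting only linear maps gives the {\it representation dimension\/} $\rdim G$. One has
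$$
\edim G\leq\cdim G\leq\rdim G\quad\text{and}\quad \cdim G\leq\edim G+1,
$$
and \name{Kraft}, \name{L\"otscher} and \name{Schwarz} \cite{KLS09} decided when $\edim G=\cdim G$. Our subject is the other inequality: {\it how much better can a covariant compress a faithful action than a linear map can?}

Often nothing is gained. Groups of covariant dimension $2$ embed in $\GL_2$ \cite{KS07,KLS09}, and \name{Karpenko} and \name{Merkurjev} \cite{KM08} proved that $\edim G=\rdim G$ for every $p$-group $G$. In general, \name{Reichstein} \cite{Re18} deduced from the Jordan property of birational automorphism groups that $\rdim G$ is bounded by some function of $\edim G$; see also \cite{Mo26}. That argument gives no rate of growth. In the other direction, the ratio $\rdim G/\edim G$ is known to be unbounded \cite[Corollary 10.5]{KR24}. We know of no earlier examples in which the gap is more than polynomial.

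\begin{thm}\label{example.thm}
For every $n\geq2$ there is a supersolvable group $G_n$ of exponent $6$ such that
$$
\cdim G_n\leq 6n(n-1)+3\quad\text{and}\quad \rdim G_n\geq 3\cdot 2^{n-1}.
$$
\end{thm}

So the covariant dimension can be as small as the square of the logarithm of the representation dimension. Our main result says that this happens for any two primes, and that the exponent $2$ cannot be lowered. If $\pi$ is a set of primes, a {\it $\pi$-group\/} is a group whose order has all its prime divisors in $\pi$. Put
$$
R_\pi(d):=\sup\{\rdim G\mid G\text{ is a $\pi$-group with }\cdim G\leq d\}.
$$
By the theorem of Karpenko and Merkurjev, $R_\pi(d)=d$ if $\pi$ has one element.

\begin{thm}\label{main.thm}
Let $\pi$ be a finite set of at least two primes. There are constants $c,C>0$, depending only on $\pi$, such that for all large $d$
$$
c\,\sqrt{d\log d}\ \leq\ \log R_\pi(d)\ \leq\ C\,\sqrt d\,(\log d)^5 .
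$$
\end{thm}

Since $\edim$ and $\cdim$ differ by at most $1$, both theorems hold for essential dimension as well. The upper bound comes from Theorem~\ref{central.thm}, in which the primes are not restricted. That theorem also gives a bound of the same size, with an absolute constant, for all solvable groups with central socle (Corollary~\ref{socle.cor}). We do not obtain a bound which is uniform over all finite groups; see Remark~\ref{open.rem}.

In section~\ref{covariants.section} we construct the covariants that we need, and in section~\ref{examples.section} we prove the lower bounds. The square root in the upper bound has its origin in a lemma on bilinear forms (section~\ref{forms.section}), which we apply to characters of $p$-groups in section~\ref{induced.section}. Sections~\ref{central.section} and~\ref{faithful.section} complete the proof.

\section{Covariants and central subgroups}\label{covariants.section}

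Let $Z\subset G$ be a central subgroup of prime order and $\chi$ a nontrivial character of $Z$. A {\it $\chi$-module\/} is a nonzero $G$-module on which $Z$ acts through $\chi$. To detect $Z$ by a linear map one needs a whole $\chi$-module, for some $\chi$. A covariant needs only the greatest common divisor of their dimensions. For essential dimension this is known from the theory of gerbes (see \cite{KM08,BRV11,Lo10}), and we give a direct proof.

\begin{lem}\label{gcd.lem}
Let $\delta$ be the greatest common divisor of the dimensions of the $\chi$-modules. Then $\cdim G\leq\rdim (G/Z)+\delta$.
\end{lem}

\begin{proof}
Let $V$ be a faithful $G/Z$-module of least dimension and put $L:=\CC(V)$. Let $\Lambda$ be the quotient of the skew group algebra $L\rtimes G$ by the relations $z=\chi(z)$, $z\in Z$. It is a crossed product for the Galois extension $L/L^G$, hence a simple algebra. Let $S$ be its simple module. If $W$ is a $\chi$-module, then $L\otimes W$ is a $\Lambda$-module, hence a sum of copies of $S$. Therefore $\dim_LS$ divides $\delta$.

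Fix one such $W$ and a $\Lambda$-linear projection $e$ of $L\otimes W$ onto a simple submodule. We can view $e$ as an equivariant rational map $V\dashrightarrow\End(W)$ of generic rank $\dim_LS$. Choose a nonzero invariant polynomial $h$ on $V$ such that $he$ is regular, and define
$$
\phi\colon V\oplus W\to V\oplus W,\qquad (v,w)\mapsto (v,(he)(v)w).
$$
This is a covariant whose image has dimension $\dim V+\dim_LS$. An element which fixes the image pointwise lies in $Z$ because of the first component, and then it is trivial because the second component is nonzero.
\end{proof}

\section{The examples}\label{examples.section}

We need groups for which $\delta$ is small although every $\chi$-module is large. As in \cite{MR10}, we use $p$-groups of class $2$, whose character degrees are read off from the ranks of the matrices in a linear space. The new feature is a group of automorphisms under which every relevant matrix of small rank has a long orbit.

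Fix primes $p\neq\ell$ and a power $q$ of $p$ with $\ell\mid q-1$. Let $\Tr\colon\FF_q\to\FF_p$ be the trace, and put $\zeta:=e^{2\pi i/p}$. For $n\geq 2$ let $U$ be the group of triples $(a,b,c)$, where $a\in\FF_q^n$ is a column, $b\in\FF_q^n$ is a row and $c\in M_n(\FF_q)$, with the product
$$
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
$$
Let $D\simeq(\ZZ/\ell)^n$ be the group of diagonal matrices $\eps\in\GL_n(\FF_q)$ with $\eps^\ell=1$. It acts on $U$ by $(a,b,c)\mapsto(\eps a,b\eps\inv,\eps c\eps\inv)$. The elements $(0,0,c)$ with $c$ diagonal are central in $U\rtimes D$. Let $C_0$ be the subgroup of those with $\Tr\tr c=0$, and define
$$
P:=U/C_0,\qquad G_n:=P\rtimes D.
$$
The diagonal matrices $c$ give a central subgroup $Z\subset G_n$ of order $p$, with the character $\chi(c)=\zeta^{\Tr\tr c}$. Finally, let $K\subset\GL_3(\FF_q)$ be the group of upper triangular matrices with diagonal $(x,1,y)$, where $x^\ell=y^\ell=1$.

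\begin{prop}\label{Gn.prop}
\begin{enumerate}
\item $G_n/Z$ embeds in $K^{n(n-1)}$.
\item $P$ has a $\chi$-module of dimension $q$.
\item Every irreducible $G_n$-module on which $Z$ acts nontrivially has dimension at least $q\ell^{n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\neq j$ the entries $a_i,b_j,c_{ij},\eps_i,\eps_j$ define a homomorphism $G_n\to K$. The intersection of the kernels is $Z$, which gives (1).

The elements $(0,0,c)$ form a central subgroup $C$ of $P$. Its characters are
$$
\chi_M(c)=\zeta^{\Tr\tr(Mc)},
$$
where $M\in M_n(\FF_q)$ has all its diagonal entries equal to one and the same $\tau\in\FF_p$. The restriction of $\chi_M$ to $Z$ is $\chi^\tau$. On the commutator of $(a,b,c)$ and $(a',b',c')$ the character $\chi_M$ takes the value $\zeta^{\Tr(b'Ma-bMa')}$. The radical of this alternating form on $P/C$ is given by $Ma=0$, $bM=0$, and has index $q^{2\rk M}$. Hence the irreducible $P$-modules on which $C$ acts through $\chi_M$ have dimension $q^{\rk M}$. Taking for $M$ the matrix with all entries equal to $1$ we get (2).

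Now let $W$ be as in (3), and let $\chi_M$ occur in $W$. Then $\tau\neq0$. Join $i$ and $j$ by an edge if $M_{ij}\neq0$ or $M_{ji}\neq 0$, and let $k$ be the number of connected components of the resulting graph on $\{1,\dots,n\}$. After reordering, $M$ is block diagonal with $k$ nonzero blocks, so $\rk M\geq k$. An element $\eps\in D$ fixes $\chi_M$ if and only if its entries are constant on each component. So the orbit of $\chi_M$ has $\ell^{n-k}$ elements, and all of them occur in $W$. Since $q>\ell$ we obtain
$$
\dim W\geq \ell^{n-k}q^k\geq q\ell^{n-1}.\qedhere
$$
\end{proof}

For $t\geq1$ let $G_{n,t}$ be the central product of $t$ copies of $G_n$, that is, the quotient of $G_n^t$ by the kernel of the multiplication $Z^t\to Z$.

\begin{cor}\label{Gnt.cor}
We have
$$
\cdim G_{n,t}\leq t\,n(n-1)\rdim K+q^t\quad\text{and}\quad\rdim G_{n,t}\geq(q\ell^{n-1})^t.
$$
\end{cor}

\begin{proof}
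By Proposition~\ref{Gn.prop}(2) the image of $P^t$ has a $\chi$-module of dimension $q^t$. Inducing it to $G_{n,t}$ gives a $\chi$-module of dimension $q^t\ell^{nt}$. Inducing $\chi\otimes1$ from $Z\times D^t$ gives one whose dimension is a power of $p$. Thus $\delta$ divides $q^t$, and the first inequality follows from Lemma~\ref{gcd.lem} and Proposition~\ref{Gn.prop}(1). A faithful module has an irreducible summand on which $Z$ acts nontrivially. Such a summand is a tensor product of $t$ modules as in Proposition~\ref{Gn.prop}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example.thm}]
Take $p=q=3$, $\ell=2$ and $t=1$. Then $P$ has exponent $3$ and $D$ acts by signs on the coordinates, so $G_n$ is supersolvable of exponent $6$. The group $K$ has order $108$, and its only minimal normal subgroup is the center of its Sylow $3$-subgroup. The matrices in $K$ with $x=y$ and with $(1,2)$-entry zero form a subgroup of index $6$ which has this center as a direct factor. Inducing a suitable linear character from it we find $\rdim K\leq6$. Now apply Corollary~\ref{Gnt.cor}.
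\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main.thm}]
Choose $p,\ell\in\pi$. For large $d$ let $t$ be the largest integer with $q^t\leq d/2$, and let $n$ be the largest integer with $tn^2\rdim K\leq d/2$. Then $G_{n,t}$ is a $\pi$-group with $\cdim G_{n,t}\leq d$, and $\log\rdim G_{n,t}\geq nt\geq c\sqrt{d\log d}$.
\end{proof}

\section{Bilinear forms of small rank}\label{forms.section}

In the examples, $\ell^{n-1}$ matrices of rank one span a space of dimension about $n^2$. The next lemma shows that such a quadratic cost cannot be avoided. It is in the spirit of Freiman's lemma on sumsets and of the Sauer--Shelah lemma.

Let $U$ and $V$ be finite dimensional $\FF_p$-vector spaces. For a bilinear form $M\colon U\times V\to\FF_p$ put
$$
L(M):=\{M(\cdot,x)\mid x\in V\}\subset U^*,\qquad R(M):=\{M(y,\cdot)\mid y\in U\}\subset V^*.
$$

\begin{lem}\label{forms.lem}
Let $\Omega$ be a nonempty set of bilinear forms of rank $j\geq1$ which spans a space of dimension at most $r$. Put $k:=\lfloor\sqrt{6r}\rfloor+1$ and $\eta:=p^{-2jk-32j^2-1}$. Then at least one of the following holds.
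\begin{enumerate}
\item Some nonzero $v\in V^*$ lies in $R(M)$ for at least $\eta|\Omega|$ forms $M\in\Omega$.
\item Some subspace of $U^*$ equals $L(M)$ for at least $\eta|\Omega|$ forms $M\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that both fail. For each $M\in\Omega$ write $M(y,x)=\langle T_My,S_Mx\rangle$ with surjective linear maps $T_M\colon U\to\FF_p^j$ and $S_M\colon V\to\FF_p^j$. The coordinates of $T_M$ are a basis of $L(M)$, and those of $S_M$ are a basis of $R(M)$.

Choose $y_1,\dots,y_k\in U$ and $x_1,\dots,x_k\in V$ independently and uniformly at random. The $k^2$ functions $f_{ab}(M):=M(y_a,x_b)$ on $\Omega$ span a space of dimension at most $r$. Call $(a,b)$ {\it free\/} if $f_{ab}$ is not a linear combination of the other $k^2-1$ functions. At most $r$ pairs are free. We will show that $(1,1)$ is free with probability at least $1/6$. By symmetry the expected number of free pairs is then at least $k^2/6>r$, a contradiction.

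Fix the $y_a$ and $x_b$ with $a,b\geq2$. There is a subset $\Omega'\subset\Omega$ with $|\Omega'|\geq p^{-2jk}|\Omega|$ on which all the vectors $T_My_a$ and $S_Mx_b$ with $a,b\geq2$ are constant. Put $\nu:=8j+8$. We choose $M_1,\dots,M_{2\nu}\in\Omega'$, one after the other, so that the sum of the $R(M_h)$ is direct and the $L(M_h)$ are distinct. This is possible, because at each step the number of excluded forms is less than
$$
(p^{2\nu j}+2\nu)\,\eta|\Omega|\leq 2p^{32j^2}\eta|\Omega|\leq|\Omega'|.
$$
Put $t_h:=T_{M_h}y_1$ and $s_h:=S_{M_h}x_1$. Since the sum of the $R(M_h)$ is direct, the vectors $s_1,\dots,s_{2\nu}$ are independent and uniformly distributed in $\FF_p^j$. They are also independent of $y_1$. Since the maps $T_{M_h}$ are distinct, each of the $\nu$ events $t_{2i-1}\neq t_{2i}$ has probability at least $1/2$. So, with probability at least $1/3$, at least $\nu/4=2j+2$ of them occur. Fix a $y_1$ for which this is the case.

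On $\Omega'$ each $f_{ab}$ with $(a,b)\neq(1,1)$ is a constant, a linear function of $T_My_1$, or a linear function of $S_Mx_1$. Hence, if $(1,1)$ is not free, there are $\alpha,\beta\in\FF_p^j$ and $\gamma\in\FF_p$ such that
$$
\langle t_h-\alpha,\,s_h-\beta\rangle=\gamma\qquad\text{for }h=1,\dots,2\nu.
$$
For a given triple $(\alpha,\beta,\gamma)$ we have $t_h\neq\alpha$ for at least $2j+2$ indices $h$, so these equations hold with probability at most $p^{-2j-2}$. There are $p^{2j+1}$ triples. Thus, for our $y_1$, the pair $(1,1)$ is free with probability at least $1/2$, and the claim follows.
\end{proof}

\section{Induced characters of $p$-groups}\label{induced.section}

From now on $d\geq2$ is an integer. Constants implied by $O(\cdot)$ are absolute unless a dependence is shown by a subscript.

A nonlinear irreducible character of a $p$-group is induced from a subgroup of index $p$. We show that this subgroup can be chosen to have few conjugates under any group of automorphisms.

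\begin{prop}\label{induced.prop}
Let $B$ be a $p$-group all of whose subgroups can be generated by $2d$ elements, and let $\Gamma$ be a group acting on $B$ by automorphisms. Let $\theta$ be an irreducible character of $B$ with $1<\theta(1)\leq d$, and let $T\subset\Gamma$ be a $p$-subgroup fixing $\theta$. Then $\theta$ is induced from a $T$-stable subgroup $B'$ of index $p$ which contains the center of $B$ and whose $\Gamma$-orbit has length at most $\exp(O(\sqrt d\,(\log d)^2))$.
\end{prop}

\begin{proof}
Let $B=\gamma_1\supset\gamma_2\supset\cdots$ be the lower central series, and put $\lie_i:=(\gamma_i/\gamma_{i+1})\otimes\FF_p$. Then $\bigoplus\lie_i$ is a graded Lie algebra generated by $\lie_1$, the group $\Gamma$ acts on it, and $\dim\lie_i\leq2d$. Let $\rho$ be a representation with character $\theta$, and let $c\geq2$ be the nilpotency class of $\rho(B)$. Then $\gamma_c$ acts by scalars, through a nontrivial character $\lambda$ of $\gamma_c/\gamma_{c+1}$. Some power of $\lambda$ has order $p$. We write it as $\zeta^f$ with $0\neq f\in\lie_c^*$. Note that $T$ fixes $f$.

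To $f'\in\lie_c^*$ we attach the bilinear form
$$
M_{f'}\colon\lie_{c-1}\times\lie_1\to\FF_p,\qquad (y,x)\mapsto f'([y,x]).
$$
The map $f'\mapsto M_{f'}$ is linear, injective and $\Gamma$-equivariant. Let $\Omega$ be the $\Gamma$-orbit of $M_f$, and let $j\geq 1$ be the rank of $M_f$. The span of $\Omega$ has dimension at most $2d$. We regard the elements of $\lie_1^*$ as homomorphisms $B\to\FF_p$.

\smallskip\noindent
{\bf Claim 1:} {\it We have $\zeta^u\theta=\theta$ for all $u\in R(M_f)$, and $p^j\leq d^2$.}
\smallskip

For $y\in\gamma_{c-1}$, conjugation by $\rho(y)$ is an isomorphism between $\rho$ and its twist by the linear character $\lambda([y,\cdot])$. Each $\zeta^u$ is a power of such a character, so $\zeta^u\theta=\theta$. Hence the $p^j$ characters $\zeta^u$ are constituents of $\theta\bar\theta$, which has degree at most $d^2$.

\smallskip\noindent
{\bf Claim 2:} {\it Put $h:=\lfloor\log d\rfloor+1$. There is an $i$ with $1\leq i\leq \min(2h,c-1)$ such that $i=c-1$ or $f([\lie_{c-i},\lie_i])=0$.}
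\smallskip

We may assume that $c-1>2h$. Then $\rho(\gamma_{c-h})$ is abelian. For $0\leq i\leq h$ let $e_i$ be the number of distinct linear characters occurring in $\rho|_{\gamma_{c-i}}$. Suppose that $i\geq1$ and $f([\lie_{c-i},\lie_i])\neq0$, and choose $x\in\gamma_i$ such that the character $\lambda([\cdot,x])$ of $\gamma_{c-i}$ is nontrivial. Conjugation by $x$ multiplies each constituent of $\rho|_{\gamma_{c-i}}$ by this character and does not change its restriction to $\gamma_{c-i+1}$. Hence $e_i\geq2e_{i-1}$. Since $e_h\leq d<2^h$, this cannot happen for all $i=1,\dots,h$.

\smallskip\noindent
{\bf Claim 3:} {\it A given subspace $L\subset\lie_{c-1}^*$ equals $L(M)$ for at most $p^{2hj^2}$ forms $M\in\Omega$.}
\smallskip

Fix $g_1,\dots,g_{c-1}\in\lie_1$, and for $1\leq t\leq c-1$ consider the left-normed bracket $y_t:=[g_1,\dots,g_{c-t}]\in\lie_{c-t}$. Let $M=M_{f'}\in\Omega$ satisfy $L(M)=L$, and put
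$$
w_t:=f'([y_t,\cdot])\in\lie_t^*,\qquad \psi_t:=M(\cdot,g_{c-t})\in L.
$$
For $t\leq c-2$ we have $y_t=[y_{t+1},g_{c-t}]$, and the Jacobi identity gives
$$
w_t(x)=\psi_t([y_{t+1},x])+w_{t+1}([g_{c-t},x]),\qquad x\in\lie_t.
$$
Let $i$ be as in Claim 2. If $i=c-1$, then $w_i=-\psi_i$. Otherwise $w_i=0$, since $f'$ is conjugate to $f$. In both cases $w_1=M(y_1,\cdot)$ is determined by $\psi_1,\dots,\psi_i$, so there are at most $p^{2hj}$ possibilities for it. Now the left-normed brackets span $\lie_{c-1}$, so $j$ of them give a basis of $\lie_{c-1}/L^\perp$. The form $M$ is determined by the linear forms $M(y,\cdot)$ for these $j$ brackets $y$. This proves Claim 3.

\smallskip
We apply Lemma~\ref{forms.lem} with $r=2d$. By Claim 1 we have $j\log p\leq2\log d$. Hence $\log(1/\eta)$ and $\log p^{2hj^2}$ are both $O(\sqrt d\log d)$. In case (1) of the lemma each conjugate of $v$ lies in $R(M)$ for at least $\eta|\Omega|$ forms $M$, so $v$ has at most $p^j/\eta$ conjugates, and one of them lies in $R(M_f)$. In case (2) Claim 3 gives $|\Omega|\leq p^{2hj^2}/\eta$, and every $v\in R(M_f)$ has at most $p^j|\Omega|$ conjugates. So in either case there is a nonzero $v\in R(M_f)$ whose $\Gamma$-orbit has length at most $N=\exp(O(\sqrt d\log d))$.

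The span of the $T$-orbit of $v$ lies in $R(M_f)$. As $T$ is a $p$-group, this span contains a nonzero $T$-fixed vector $u$. Since $u$ is a linear combination of at most $j$ conjugates of $v$, its stabilizer in $\Gamma$ has index at most $N^j$. By Claim 1, $\theta$ vanishes outside $B':=\ker u$. Hence $\theta$ is induced from $B'$, and $B'$ contains the center of $B$.
\end{proof}

\section{Representations which detect a central subgroup}\label{central.section}

Let $Z$ be a central subgroup of $G$ of prime order $p$. We denote by $\mu(G)$ the least dimension of a $G$-module on which $Z$ acts nontrivially, and we put $\sigma(G):=\mu(P)$, where $P$ is a Sylow $p$-subgroup of $G$. The same notation is used for subgroups $H\supset Z$ and for quotients $G/N$ with $N\cap Z=1$. Induction, restriction and inflation give
\begin{equation}\label{mu.eqn}
\mu(G)\leq[G:H]\,\mu(H),\qquad \sigma(H)\leq\sigma(G),\qquad \mu(G)\leq\mu(G/N).
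\end{equation}

\begin{thm}\label{central.thm}
Let $m\geq 2$. Assume that every nonabelian composition factor of $G$ has order at most $m$, and that every Sylow subgroup of $G$ has a faithful representation of dimension at most $d$. Then, for every central subgroup $Z$ of prime order,
$$
\log\mu(G)=O_m\bigl(\sqrt d\,(\log d)^5\bigr).
$$
\end{thm}

We will pass to subgroups of small index and to quotients until a $p$-group is reached, where $\mu=\sigma$. The difficulty is that $\sigma$ can increase in a quotient. The first lemma describes quotients in which it does not. As usual, $O^p(N)$ is the smallest normal subgroup of $N$ whose quotient is a $p$-group.

\begin{lem}\label{descent.lem}
Let $W$ be an irreducible $P$-module on which $Z$ acts nontrivially. Let $N$ be a normal subgroup of $G$ such that $O^p(N)=N$ and such that $P\cap N$ acts on $W$ through an abelian group. Then $N\cap Z=1$ and $\sigma(G/N)\leq\dim W$.
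\end{lem}

\begin{proof}
By Clifford theory, $W$ is induced from an irreducible module of a subgroup containing $(P\cap N)Z$ on which $(P\cap N)Z$ acts by scalars. That module is monomial. Hence $W=\Ind_B^P\lambda$, where $\lambda$ is a linear character of a subgroup $B\supset(P\cap N)Z$. The index $e:=[BN:B]=[N:P\cap N]$ is prime to $p$. Composing $\lambda$ with the transfer $BN\to B/[B,B]$ gives a linear character $\lambda'$ of $BN$ of $p$-power order, and $\lambda'(z)=\lambda(z)^e$ for $z\in Z$. So $\lambda'$ is trivial on $N$ and nontrivial on $Z$. Now induce $\lambda'$ from $BN/N$ to $PN/N$. The index is $[P:B]=\dim W$.
\end{proof}

\begin{lem}\label{transport.lem}
Let $W$ be as above, let $B$ be a normal subgroup of $P$, let $\theta$ be an irreducible constituent of $W|_B$, and let $T$ be the stabilizer of $\theta$ in $P$. Let $P'\supset T$ be a $p$-subgroup of $G$ which normalizes $B$. Then there is an irreducible $P'$-module $W'$ such that $\dim W'\leq\dim W$, the group $Z$ acts nontrivially on $W'$, and $\theta$ occurs in $W'|_B$.
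\end{lem}

\begin{proof}
We have $W=\Ind_T^PW_0$, where $W_0$ is irreducible and lies over $\theta$. Since $|P'|\leq|P|$, any irreducible summand of $\Ind_T^{P'}W_0$ will do.
\end{proof}

We call $G$ {\it admissible\/} if $\sigma(G)\leq d$, every $p$-subgroup of $G$ can be generated by $2d$ elements, and every nonabelian simple section of $G$ has order at most $m$. The last two conditions pass to subgroups and quotients. A {\it reduction of cost $\kappa$\/} replaces $G$ by an admissible group $H/N$, where $Z\subset H\subset G$, $N\cap Z=1$ and $\log[G:H]\leq\kappa$. By (\ref{mu.eqn}) we then have $\log\mu(G)\leq\kappa+\log\mu(H/N)$. Reductions can be composed, and their costs add. The {\it image\/} of a normal subgroup $Y$ of $G$ under the reduction is $(Y\cap H)N/N$.

The next three lemmas deal with a normal $p$-subgroup $R$, with a $p'$-group above $R$, and with a product of nonabelian simple groups above $R$.

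\begin{lem}\label{pgroup.lem}
Let $G$ be admissible and let $R\supset Z$ be a normal $p$-subgroup. After a reduction of cost $O(\sqrt d\,(\log d)^3)$, and with $R$ replaced by its image, the following holds:
\begin{itemize}
\item[$(*)$] $R$ contains an abelian normal subgroup $A$ of $G$ such that $R/A$ is central in $G/A$.
\end{itemize}
\end{lem}

\begin{proof}
We construct subgroups $H_i\subset G$, normal subgroups $B_i$ of $H_i$ with $Z\subset B_i\subset R$, and irreducible modules $W_i$ for Sylow $p$-subgroups $P_i$ of $H_i$, such that $\dim W_i\leq d$ and $Z$ acts nontrivially on $W_i$. We start with $H_0=G$ and $B_0=R$.

Let $\theta_i$ be an irreducible constituent of $W_i|_{B_i}$ and let $T$ be its stabilizer in $P_i$. If $\theta_i$ is linear we stop. Otherwise we apply Proposition~\ref{induced.prop} to the action of $H_i$ on $B_i$. Call the resulting subgroup $B_{i+1}$, and let $H_{i+1}$ be its normalizer in $H_i$. Then $T\subset H_{i+1}$. Choose $P_{i+1}\supset T$ and take $W_{i+1}$ from Lemma~\ref{transport.lem}, applied to $H_i$ and $B_i$. Since $\theta_i$ is induced from $B_{i+1}$, the irreducible constituents of $W_{i+1}|_{B_{i+1}}$ have degree $\theta_i(1)/p$.

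The process stops after $t$ steps, where $[R:B_t]=p^t=\theta_0(1)\leq d$. So $t\leq\log d$ and $\log[G:H_t]=O(\sqrt d\,(\log d)^3)$. The group $(R\cap H_t)/B_t$ has order at most $d$, hence at most $d^{\log d}$ automorphisms. Let $H\supset B_t$ be the kernel of the action of $H_t$ on it, and put $N:=[B_t,B_t]$. As $N$ acts trivially on $W_t$, we have $N\cap Z=1$ and $\sigma(H/N)\leq d$. Thus $H/N$ is the required reduction, with $A=B_t/N$.
\end{proof}

\begin{lem}\label{coprime.lem}
Let $G$ be admissible, and let $R\supset Z$ be a normal $p$-subgroup satisfying $(*)$. Let $Y\supset R$ be a normal subgroup such that $Y/R$ is a $p'$-group. Then there is a normal subgroup $N$ of $G$ with $NR=Y$ such that $G/N$ is a reduction of cost $0$.
\end{lem}

\begin{proof}
The Sylow $p$-subgroup $R/A$ of $Y/A$ is central, so $Y/A=R/A\times D/A$ with a characteristic $p'$-subgroup $D/A$. Put $N:=O^p(D)$. Then $NR=Y$ and $O^p(N)=N$, and $P\cap N\subset A$ is abelian. Apply Lemma~\ref{descent.lem}.
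\end{proof}

\begin{lem}\label{simple.lem}
Let $G$ be admissible, and let $R\supset Z$ be a normal $p$-subgroup satisfying $(*)$. Let $E\supset R$ be a normal subgroup with $E/R=S_1\times\dots\times S_k$, where the $S_i$ are nonabelian simple groups of order divisible by $p$. Then there is a reduction of cost $O_m(\sqrt d\,(\log d)^2)$ under which $E$ and $R$ have the same image.
\end{lem}

\begin{proof}
Since $E/R$ contains $(\ZZ/p)^k$, we have $k\leq2d$. Let $N_i$ be the last term of the derived series of the preimage of $S_i$ in $E$. The $N_i$ are perfect normal subgroups of $E$ with $N_iR/R=S_i$, and $G$ permutes them. Call two indices $i\neq j$ {\it adjacent\/} if $[N_i,N_j]\neq1$.

\smallskip\noindent
{\bf Claim 1:} {\it There are at most $2d$ adjacent pairs.}
\smallskip

Let $i,j$ be adjacent and put $C:=[N_i,N_j]\subset R$. Since $N_i$ and $N_j$ are perfect, the three subgroups lemma gives $C=[C,N_i]=[C,N_j]$. In particular $C\subset[R,G]\subset A$, so the groups $N_1,\dots,N_k$ commute modulo $A$. Moreover, $N_i$ and $N_j$ both act nontrivially on any simple quotient of the $E$-module $C$. Such a quotient is a composition factor of $A$, hence isomorphic to one of the module $A/A^p$, which has dimension at most $2d$.

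Now suppose that exactly $t$ of the $N_i$ act nontrivially on a composition factor $V$ of $A/A^p$. These are normal in $E$, so they have no nonzero fixed vectors in $V$. A simple submodule of $V\otimes\overline{\FF}_p$ for their product is a tensor product of $t$ nontrivial simple modules of perfect groups. Hence $\dim V\geq2^t\geq\binom t2$. Summing over the composition factors proves the claim.

\smallskip
Let $W$ be an irreducible $P$-module of dimension at most $d$ on which $Z$ acts nontrivially. Put $Q:=P\cap E$ and $Q_i:=P\cap N_i$. Let $\rho$ be an irreducible constituent of $W|_Q$, and let $T$ be the stabilizer of its character in $P$.

\smallskip\noindent
{\bf Claim 2:} {\it There is a $T$-stable set $\Sigma\subset\{1,\dots,k\}$ with $|\Sigma|=O(\sqrt d\log d)$ such that $\rho(\prod_{i\notin\Sigma}Q_i)$ is abelian.}
\smallskip

Let $\Sigma_0$ be the set of indices adjacent to more than $\sqrt d$ others. It is $G$-stable, and $|\Sigma_0|\leq4\sqrt d$ by Claim 1. Call a set $\{i,j\}$ disjoint from $\Sigma_0$ {\it bad\/} if $[\rho(Q_i),\rho(Q_j)]\neq 1$. Here $i=j$ is allowed. Choose a maximal family of pairwise disjoint bad sets such that members of different sets are never adjacent, and let $t$ be its size. The corresponding $t$ groups $Q_iQ_j$ commute with each other. Each is normal in $Q$ and has nonabelian image under $\rho$, so all its irreducible constituents in $\rho$ are nonlinear. It follows that $2^t\leq\dim\rho\leq d$.

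Let $\Sigma_1$ consist of the members of these $t$ sets and all indices adjacent to one of them. Then $|\Sigma_1|\leq2(\sqrt d+1)\log d$, and by maximality $\Sigma_1$ meets every bad set. Since $T$ permutes the bad sets, so does $g\Sigma_1$ for every $g\in T$. Let $\Sigma_2$ be the set of indices which lie in $g\Sigma_1$ for at least half of the elements $g\in T$. Then $\Sigma_2$ is $T$-stable and $|\Sigma_2|\leq2|\Sigma_1|$. It meets every bad set, because bad sets have at most two elements. So $\Sigma:=\Sigma_0\cup\Sigma_2$ has the required properties.

\smallskip
Let $H$ be the stabilizer of $\Sigma$ in $G$. It contains $E$ and $T$, and $[G:H]\leq(2d)^{|\Sigma|}$. Let $P'\supset T$ be a Sylow $p$-subgroup of $H$. Then $P'\cap E=Q$, because $Q\subset T$ is a Sylow subgroup of $E$. So Lemma~\ref{transport.lem} provides a $P'$-module $W'$ of dimension at most $d$ whose restriction to $Q$ is a sum of $P'$-conjugates of $\rho$. The group $N:=\prod_{i\notin\Sigma}N_i$ is perfect and normal in $H$. Its Sylow subgroup $P'\cap N=\prod_{i\notin\Sigma}Q_i$ is normal in $P'$, so by Claim 2 it acts on $W'$ through an abelian group. By Lemma~\ref{descent.lem}, $H/N$ is a reduction of $G$.

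Finally, we pass to the kernel of the action of $H/N$ on $E/RN\simeq\prod_{i\in\Sigma}S_i$. It has index at most $|\Sigma|!\,(m!)^{|\Sigma|}$, and it meets $E/N$ in $RN/N$. The total cost is $O_m(\sqrt d\,(\log d)^2)$.
\end{proof}

It remains to bound the number of times these lemmas have to be used. For this we need a notion of length which does not increase under reductions. Call a group {\it $j$-bounded\/} if it is a quotient of a subgroup of a direct product of groups of order at most $j$. This class is closed under subgroups, quotients and direct products.

\begin{lem}\label{bounded.lem}
Let $j\geq2$. A $j$-bounded group $X$ has a characteristic subgroup $X^\circ$ which is a direct product of simple groups, such that $X/X^\circ$ is $(j-1)$-bounded.
\end{lem}

\begin{proof}
Let $X^\circ$ be the smallest normal subgroup with $(j-1)$-bounded quotient. Write $X$ as a quotient of a subdirect product $\tilde X\subset\prod X_i$, where $1<|X_i|\leq j$. Choose a minimal normal subgroup $M_i$ of each $X_i$, and put $M:=\tilde X\cap\prod M_i$. Then $\tilde X/M$ is $(j-1)$-bounded. The projection of $M$ to $X_i$ is normal, hence trivial or equal to $M_i$. So $M$ is a subdirect product of simple groups, and therefore a direct product of simple groups. The same is then true of $X^\circ$, which is a normal subgroup of the image of $M$.
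\end{proof}

Consider the series of normal subgroups of $G$ in which every factor is labelled as a $p$-group, as a $p'$-group, or as a $j$-bounded group for some $j\geq2$. Give these factors the weights $0$, $1$ and $j$, respectively, and let $w(G)$ be the least total weight of such a series. Taking images under a reduction preserves the labels.

\begin{lem}\label{step.lem}
If $G$ is admissible and $w(G)>0$, then there is a reduction of cost $O_m(\sqrt d\,(\log d)^3)$ which lowers $w$.
\end{lem}

\begin{proof}
Take a series of least weight. After multiplying its terms by $Z$ and merging the initial factors of weight $0$, we may assume that it begins with $1\subset R\subset G_1$, where $R\supset Z$ is a $p$-group and $G_1/R$ has positive weight. Apply Lemma~\ref{pgroup.lem} and replace the series by its image. Now $(*)$ holds.

Define a normal subgroup $Y$ of $G$ by $Y:=G_1$ if $G_1/R$ is labelled as a $p'$-group, and by $Y/R:=(G_1/R)^\circ$ if it is labelled as $j$-bounded. It suffices to find a reduction under which the image of $Y$ is a $p$-group. We have
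$$
Y/R=Y_0/R\times Y_1/R\times E/R,
$$
where $Y_0$, $Y_1$ and $E$ are normal in $G$, the group $Y_0/R$ is a $p$-group, $Y_1/R$ is a $p'$-group, and $E$ is as in Lemma~\ref{simple.lem}. By Lemma~\ref{coprime.lem} we may assume that $Y_1=R$, since $(*)$ passes to quotients. Now apply Lemma~\ref{simple.lem}. The image of $E$ becomes a $p$-group, and so does that of $Y$, because $Y/E$ is a $p$-group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{central.thm}]
Let $\ell$ be any prime. An $\ell$-subgroup of $\GL_d$ is monomial, so it has a diagonalizable normal subgroup whose quotient is an $\ell$-subgroup of the symmetric group on $d$ letters. Hence it can be generated by $2d$ elements, and its derived length is at most $1+\log d$. In particular, $G$ is admissible.

To bound $w(G)$ we use two known results. First, the $\ell$-length of a solvable group is at most the derived length of its Sylow $\ell$-subgroups (\name{Hall} and \name{Higman} \cite{HH56} for odd $\ell$, \name{Bryukhanova} \cite{Br81} for $\ell=2$). Second, $G$ has a normal series whose factors are solvable or direct products of nonabelian simple groups, with at most $2L+1$ factors of the second kind, where $L$ is the largest $2$-length of a solvable subgroup of $G$ (\name{Khukhro} and \name{Shumyatsky} \cite[Theorem 1.1]{KhS15}).

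By the first result $L\leq1+\log d$, so we may take this series to have $O(\log d)$ factors. Those of the second kind are $m$-bounded. Each solvable one has $p$-length at most $1+\log d$, and we refine it by its upper $p$-series. This shows that $w(G)=O_m((\log d)^2)$.

By Lemma~\ref{step.lem}, a reduction of cost $O_m(\sqrt d\,(\log d)^5)$ leads from $G$ to an admissible group with $w=0$. This is a $p$-group, and so it satisfies $\mu=\sigma\leq d$.
\end{proof}

\section{Faithful representations}\label{faithful.section}

If $\cdim G\leq d$ and $P$ is a Sylow subgroup of $G$, then by \cite{KM08}
$$
\rdim P=\edim P\leq\edim G\leq d.
$$
This is the only way in which the covariant dimension enters the upper bounds. They therefore remain valid if $d$ is merely a bound for the representation dimensions of the Sylow subgroups.

\begin{cor}\label{socle.cor}
Let $G$ be a solvable group whose minimal normal subgroups are central. If $\cdim G\leq d$, then $\log\rdim G=O(\sqrt d\,(\log d)^5)$.
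\end{cor}

\begin{proof}
A module is faithful as soon as it is faithful on the socle. The socle is a product of central elementary abelian $p$-groups $Z_p$ of rank at most $d$. For each $p\leq d$, a sum of at most $d$ modules given by Theorem~\ref{central.thm} is faithful on $Z_p$. For $p>d$ the Sylow $p$-subgroups are abelian, and so $Z_p\cap[G,G]=1$ by transfer. Hence $\prod_{p>d}Z_p$ embeds in $G/[G,G]$, and a sum of $d$ linear characters of $G$ is faithful on it.
\end{proof}

For minimal normal subgroups which are not central we need a short conjugacy class. The following lemma is a standard consequence of the structure of primitive linear groups. By the classification of the finite simple groups, there are only finitely many simple $\pi$-groups if $\pi$ is finite. Let $m=m(\pi)$ be their largest order.

\begin{lem}\label{orbit.lem}
Let $\pi$ be finite, let $p\in\pi$, and let $\Gamma$ be a $\pi$-group acting irreducibly on $\FF_p^n$, where $n\leq d$. Then some nonzero vector has an orbit of length at most $\exp(O_\pi((\log d)^2))$.
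\end{lem}

\begin{proof}
The module is induced from a primitive module of a subgroup of index at most $d$. So it suffices to show that $\log|\Gamma|=O_\pi((\log d)^2)$ if $\Gamma\subset\GL_n(\FF_p)$ is irreducible and primitive. Then every normal subgroup acts homogeneously. In particular, $O_p(\Gamma)=1$ and abelian normal subgroups are cyclic.

Let $\ell\in\pi$, $\ell\neq p$. If $\Gamma$ has an element of order $\ell^a$, then $\ell^a$ divides $p^e-1$ for some $1\leq e\leq n$, and so $\ell^a=O_\pi(d)$. By a theorem of P.~Hall \cite[Theorem 5.4.9]{Go80}, $O_\ell(\Gamma)$ is a central product of a group which has a cyclic subgroup of index at most $2$ and a group which is trivial or extraspecial. An extraspecial subgroup of order $\ell^{2b+1}$ requires $\ell^b\leq n$. Hence $|O_\ell(\Gamma)|=O_\pi(d^3)$.

Suppose that $\Gamma$ has $t$ components. Their product acts homogeneously and faithfully, so over $\overline{\FF}_p$ its simple submodules are tensor products of $t$ modules of dimension at least $2$. Thus $t\leq\log d$. The order of each component is bounded in terms of $m$. It follows that the generalized Fitting subgroup $F$ of $\Gamma$ satisfies $\log|F|=O_\pi(\log d)$. Since $F$ contains its centralizer, $|\Gamma|\leq|F|\cdot|\Aut F|\leq|F|^{1+\log|F|}$.
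\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main.thm}]
Let $G$ be a $\pi$-group with $\cdim G\leq d$. Its elementary abelian subgroups have rank at most $d$, so its socle is a product of at most $|\pi|d$ simple groups.

Let $N$ be a minimal normal subgroup. We claim that $N$ acts nontrivially on a $G$-module of dimension at most $\exp(O_\pi(\sqrt d\,(\log d)^5))$. If $N$ is nonabelian, let $G$ act by conjugation on the union of the simple factors of $N$. This gives a permutation module of dimension at most $md$. If $N$ is abelian, then by Lemma~\ref{orbit.lem} it contains an element $z\neq1$ whose centralizer $H$ has index at most $\exp(O_\pi((\log d)^2))$. Apply Theorem~\ref{central.thm} to $H$ and $Z=\langle z\rangle$, and induce the resulting module to $G$. This proves the claim.

Now start with the zero module. As long as its kernel is nontrivial, choose a minimal normal subgroup in the kernel and add a module given by the claim. Each step makes the intersection of the kernel with the socle strictly smaller. After at most $|\pi|d$ steps the module is faithful.
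\end{proof}

\begin{rem}\label{open.rem}
An argument which uses only the Sylow subgroups cannot remove the dependence on $\pi$. The group $\ZZ/p\rtimes(\ZZ/p)^*$ has cyclic Sylow subgroups and representation dimension $p-1$. We do not know whether $\log\rdim G\leq(\cdim G)^{1/2+o(1)}$ holds uniformly for all finite groups, even within this family. The exact power of $\log d$ in Theorem~\ref{main.thm} also remains open.
\end{rem}

\end{document}
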